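# An integrable first hyperbolic time gives positive frequency: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alves and Araújo proved that if the first hyperbolic time belongs to $L^p$ for some $p>4$, then Lebesgue almost every point has positive frequency of hyperbolic times, possibly with a different expansion constant. They asked for the smallest admissible $p\ge1$. We give a short, self-contained proof from one distortion estimate and a counting argument. It works for $p=1$, keeps the original constants, and gives an explicit bound on the frequency. It uses no invariant measure, no ergodic theorem and no Pliss lemma.

## 1. Introduction

### Setting

We use the setting of [AA]. Let $M$ be a compact Riemannian manifold with distance $d$ and normalized volume $m$. Let $f\colon M\to M$ be continuous, and a $C^2$ local diffeomorphism outside a compact submanifold $\mathcal S$ of positive codimension.

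Of the non-degeneracy conditions in [AA] we need only (s$_2$) and (s$_3$). They say that there are $B>1$ and $\beta>0$ such that both $u=\log\|Df^{-1}\|$ and $u=\log|\det Df|$ satisfy

$$
|u(x)-u(y)|\le \frac{B\,d(x,y)}{d(x,\mathcal S)^{\beta}}\qquad\text{whenever } d(x,y)<\tfrac12 d(x,\mathcal S). \tag{1}
$$

If $\mathcal S=\emptyset$, we set $d(x,\mathcal S)=1$, and (1) is automatic.

Fix $0<b<\min\{1/2,1/(4\beta)\}$, $0<\sigma<1$ and $\delta>0$. Put $d_\delta(x,\mathcal S)=d(x,\mathcal S)$ if this is at most $\delta$, and $d_\delta(x,\mathcal S)=1$ otherwise. An integer $n\ge1$ is a *$(\sigma,\delta)$-hyperbolic time* for $x$ if

$$
\prod_{i=1}^{k}\|Df(f^{n-i}x)^{-1}\|\le\sigma^k
\quad\text{and}\quad
d_\delta(f^{n-k}x,\mathcal S)\ge\sigma^{bk}
\qquad(1\le k\le n). \tag{2}
$$

Let $h(x)$ be the first such time, or $\infty$ if there is none. Let $T(x)$ consist of $0$ and all such times, and write

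$$
T_n(x)=T(x)\cap[0,n),\qquad H_n=\{x:n\in T(x)\},\qquad
\operatorname{fr}(x)=\liminf_{n\to\infty}\frac{\#T_n(x)}{n}.
$$

The sets $H_n$ are Borel, and hence so are the functions $h$ and $\operatorname{fr}$.

### Previous results

The main theorem of Alves and Araújo [AA, Theorem C] is the following.

> If $h\in L^p(m)$ for some $p>4$, then there are $\hat\sigma$ and $\theta>0$ such that almost every point has frequency of $(\hat\sigma,\delta)$-hyperbolic times greater than $\theta$.

They show that $p=1$ suffices when $\mathcal S=\emptyset$ [AA, Theorem D], and ask for the smallest admissible $p\ge1$ in general. The question is repeated in [Ar]. I know of no later improvement of the exponent and of no other proof. Pinheiro [P, Theorem A] has a related criterion for positive density of inducing times, but it starts from an invariant measure.

The proof in [AA] has six steps:

1. Quote bounded distortion at hyperbolic times from Alves, Bonatti and Viana [ABV], and deduce a density bound.
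2. Construct an absolutely continuous invariant measure $\mu$.
3. Estimate $\mu$ near $\mathcal S$ to show that $\log d(\cdot,\mathcal S)$ and $\log\|Df^{-1}\|$ are $\mu$-integrable. This is where $p>4$ is used.
4. Deduce non-uniform expansion and slow recurrence to $\mathcal S$ from Birkhoff's theorem.
5. Pass from a set of positive volume to a set of full volume.
6. Produce hyperbolic times anew by a theorem of [ABV] that rests on the Pliss lemma.

### What is new

**Theorem.** *There is a constant $C$, depending only on $M,B,\beta,b,\sigma,\delta$, such that if $h\in L^1(m)$, then for every $L>0$*

$$
\operatorname{fr}(x)\ \ge\ \frac1L\Big(1-C\int (h-L)^+\,dm\Big)\qquad\text{for $m$-almost every }x. \tag{3}
$$

Since $\int(h-L)^+dm\to0$ as $L\to\infty$, a large $L$ gives $\operatorname{fr}>\theta:=1/(2L)$ almost everywhere. So the theorem contains Theorems C and D of [AA], with $\hat\sigma=\sigma$, and the answer to their question is $p=1$.

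The proof replaces steps 2–6 by the counting argument of Section 2. Step 1 takes the following form, which is proved from scratch in Section 3.

**Lemma.** *There is a constant $C$, depending only on $M,B,\beta,b,\sigma,\delta$, such that for all compact $K\subset M$, Borel $\varphi\colon M\to[0,\infty]$ and $n\ge1$,*

$$
\int_{K\cap H_n}\varphi\circ f^n\,dm\ \le\ C\,m(K_n)\int\varphi\,dm,
\qquad\text{where } K_n=\{y:d(y,K)\le\sigma^n\}.
$$

**Credit for the ingredients.** The case $K=M$ of the lemma is [AA, Proposition 3.1], and its proof uses the hyperbolic preballs of [ABV, Lemma 5.2 and Corollary 5.3]. Keeping the factor $m(K_n)$, in the spirit of [ABV, Lemma 5.6], lets us reach almost every point with a single $\theta$. Covering an orbit by stopping-time blocks is the device in Katznelson and Weiss's proof of the ergodic theorem [KW], which follows ideas of Kamae. Here the lemma takes the place of invariance of the measure.

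## 2. Proof of the theorem

Hyperbolic times have the well-known renewal property

$$
T(x)\cap[j,\infty)=j+T(f^jx)\qquad\text{for every } j\in T(x). \tag{4}
$$

Indeed, the conditions (2) for $x$ at time $j+n$ with $k\le n$ are exactly the conditions for $f^jx$ at time $n$. Given these, the conditions with $k=n+i$, $1\le i\le j$, follow from $j\in T(x)$: the product is at most $\sigma^n\sigma^i$, and $d_\delta(f^{j-i}x,\mathcal S)\ge\sigma^{bi}\ge\sigma^{bk}$.

Let $\theta>0$ be such that $\{\operatorname{fr}<\theta\}$ has positive measure. It suffices to show that $\theta$ is at least the right side of (3). Choose a compact set $K\subset\{\operatorname{fr}<\theta\}$ with $m(K)>0$. Define

$$
\tau(y)=\inf\{t\ge1:\#T_t(y)<\theta t\},\qquad E_R=\{y:R<\tau(y)<\infty\},
$$

where $t$ and $R$ are positive integers. The sets $E_R$ decrease to $\emptyset$, so $m(E_R)\to0$. Fix $R$, a point $x\in K$ and $n\ge1$. We count $T_n(x)$ in two ways.

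**Lower bound.** By (4), the successor of $j$ in $T(x)$ is $j+h(f^jx)$, or $\infty$ if there is none. Since $0\in T(x)$,

$$
n\ \le\sum_{j\in T_n(x)}h(f^jx)\ \le\ L\,\#T_n(x)+\sum_{j\in T_n(x)}(h-L)^+(f^jx). \tag{5}
$$

**Upper bound.** Let $j\in T_n(x)$. By (4), $\operatorname{fr}(f^jx)=\operatorname{fr}(x)<\theta$, so $\tau(f^jx)<\infty$. Again by (4), the proportion of integers in the *block* $[\,j,\ j+\tau(f^jx))$ that belong to $T(x)$ is less than $\theta$.

Call $j\in T_n(x)$ *short* if $\tau(f^jx)\le R$. Select the block of the least short time, then the block of the least short time not yet covered, and so on. The selected blocks are disjoint, lie in $[0,n+R)$, and cover all short times. So there are at most $\theta(n+R)$ short times. Every other $j\in T_n(x)$ has $f^jx\in E_R$. Thus

$$
\#T_n(x)\ \le\ \theta(n+R)+\sum_{j\in T_n(x)}\mathbf 1_{E_R}(f^jx). \tag{6}
$$

**Integration.** Put $\varphi=(h-L)^++L\,\mathbf 1_{E_R}$, which is integrable. Substituting (6) in (5) gives

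$$
n\ \le\ L\theta(n+R)+\sum_{j=0}^{n-1}\mathbf 1_{H_j}(x)\,\varphi(f^jx)\qquad(x\in K).
$$

Integrate over $K$ and apply the lemma to the terms with $j\ge1$:

$$
n\,m(K)\ \le\ L\theta(n+R)\,m(K)+\Big(1+C\sum_{j=1}^{n-1}m(K_j)\Big)\int\varphi\,dm .
$$

Since $K$ is compact, $m(K_j)\to m(K)$. Dividing by $n\,m(K)$ and letting $n\to\infty$, we obtain

$$
1\ \le\ L\theta+C\int(h-L)^+dm+CL\,m(E_R).
$$

Letting $R\to\infty$ gives the required bound on $\theta$. ∎

## 3. Proof of the lemma

Put $\delta_0=\min\{\delta,1\}$. Since $b\beta<1$, we can fix $0<r<\delta_0/2$ with

$$
rB\delta_0^{-\beta}\sum_{k\ge1}\sigma^{(1-b\beta)k}\le\log2 .
$$

Cover $M$ by finitely many nonempty open sets, each convex in some chart and so small that its straight segments have Riemannian length at most $r/4$. Let $v>0$ be the least of their volumes. We prove the lemma with $C=2/v$.

Fix $n\ge1$ and write $J=|\det Df^n|$. Since $f^n$ is a local diffeomorphism near each point of $H_n$, change of variables gives

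$$
\int_{K\cap H_n}\varphi\circ f^n\,dm=\int\varphi(z)\sum_{x\in X_z}\frac1{J(x)}\,dm(z),
\qquad X_z=K\cap H_n\cap f^{-n}(z).
$$

So it suffices to show, for each $z\in M$, that

$$
\sum_{x\in X_z}\frac1{J(x)}\le\frac2v\,m(K_n). \tag{7}
$$

Fix $z$ and a member $D$ of the cover that contains it.

**Distortion.** For $x\in X_z$, consider the compact set

$$
W_x=\{y: d(f^{n-k}y,f^{n-k}x)\le r\sigma^k\ \text{ for } 1\le k\le n\}.
$$

Taking $k=n$ shows that $W_x\subset K_n$. By (2),

$$
d(f^{n-k}x,\mathcal S)\ge\delta_0\sigma^{bk}>2r\sigma^k\qquad(1\le k\le n).
$$

Hence $f^n$ is a local diffeomorphism at every $y\in W_x$, and (1) gives, for both choices of $u$,

$$
\sum_{k=1}^n|u(f^{n-k}y)-u(f^{n-k}x)|\le\sum_{k=1}^n\frac{B\,r\sigma^k}{(\delta_0\sigma^{bk})^{\beta}}\le\log2 .
$$

Together with (2), this shows that for all $y\in W_x$,

$$
J(y)\le2J(x)\qquad\text{and}\qquad\|Df^k(f^{n-k}y)^{-1}\|\le2\sigma^k\quad(1\le k\le n). \tag{8}
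$$

**Inverse branches.** For $w\in D$, lift the segment $[z,w]$ through $f^n$ to a path $\gamma$ starting at $x$. As long as $\gamma$ remains in $W_x$, (8) bounds the length of $f^{n-k}\circ\gamma$ by $2\sigma^k\cdot r/4=r\sigma^k/2$ for $1\le k\le n$. So $\gamma$ has bounded length and stays in a compact subset of the interior of $W_x$. It can therefore be continued over the whole segment. Let $g_x(w)$ be its endpoint.

The finitely many local inverses of $f^n$ that lift $[z,w]$ also lift $[z,w']$ for $w'$ near $w$. Thus $g_x\colon D\to W_x$ agrees near each point with a local inverse of $f^n$. In particular it is a diffeomorphism onto its image, with $f^n\circ g_x=\mathrm{id}$ and $g_x(z)=x$. By (8),

$$
v\le m(D)=\int_{g_x(D)}J\,dm\le2J(x)\,m(g_x(D)). \tag{9}
$$

**Disjointness.** Let $x\ne x'$ belong to $X_z$. The set where $g_x=g_{x'}$ is closed in $D$ by continuity, and open by local injectivity of $f^n$. It omits $z$, and $D$ is connected, so it is empty. Since $g_x(w)=g_{x'}(w')$ forces $w=w'$, the sets $g_x(D)$, $x\in X_z$, are pairwise disjoint. They all lie in $K_n$, so (9) gives

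$$
\sum_{x\in X_z}\frac1{J(x)}\le\frac2v\sum_{x\in X_z}m(g_x(D))\le\frac2v\,m(K_n).
$$

This is (7). ∎

This completes the proof of the theorem.

## 4. The invariant measure as a consequence

In [AA] the invariant measure is an input to the frequency theorem. It can now be obtained afterwards, by the standard argument of [ABV]. We include this to recover Theorems A and B of [AA] as well.

**Corollary.** *If $\operatorname{fr}>0$ on a set of positive volume, and in particular if $h\in L^1(m)$, then $f$ has an absolutely continuous invariant probability measure.*

*Proof.* Let

$$
\mu_n=\frac1n\sum_{j=1}^nf^j_*m,\qquad \nu_n=\frac1n\sum_{j=1}^nf^j_*(m|H_j).
$$

Then $\nu_n\le\mu_n$, and $\nu_n\le Cm$ by the lemma with $K=M$. Fatou's lemma gives $\liminf\nu_n(M)\ge\int\operatorname{fr}\,dm>0$.

Take weak\* limits $\mu$ and $\nu$ along a common subsequence. The measure $\mu$ is invariant because $f$ is continuous. Its absolutely continuous part satisfies $\mu_{ac}\ge\nu\neq0$.

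Since $f$ is a local diffeomorphism outside a null set, $f_*\mu_{ac}$ is absolutely continuous. It is also at most $f_*\mu=\mu$, so $f_*\mu_{ac}\le\mu_{ac}$. These two measures have the same mass and are therefore equal. Normalizing $\mu_{ac}$ gives the result. ∎
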